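\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Successive vertex orderings and Pascal's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ordering of the vertices of a graph is \emph{successive} if all of its initial segments induce connected subgraphs. Fang, Huang, Pach, Tardos, and Zuo counted these orderings in \emph{fully regular} graphs, where independent sets of equal size have equally many neighbors. We give a shorter proof of their formula. We compare the binomial moments of the number of local minima of a random ordering, counted with and without the first vertex. Pascal's rule then gives the ratio of consecutive terms of the formula. Unlike the earlier proofs, this one neither counts independent sets nor evaluates the probability that prescribed vertices are local minima.
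\end{abstract}

\section{Introduction}

Mark the cells of an $m\times n$ board one at a time, subject to a single rule: from the second step on, the new cell must share a row or a column with a cell that is already marked. How many ways are there to mark the whole board? Palcoux~\cite{Palcoux} raised this puzzle on MathOverflow, and Fang met it while preparing for a computing contest; see~\cite{FHPTZ}.
\smallskip

If the cells are viewed as the edges of $K_{m,n}$, the puzzle asks for the number of \emph{shellings} of this graph, that is, of edge orderings whose initial segments all form connected subgraphs. Both here and for complete graphs, the answer is a product.

\begin{theorem}\label{shell}
{\bf (i)} {\rm (Stanley~\cite{Stanley})}
For $n\ge2$, the graph $K_n$ has $\binom n2!\cdot\frac{n!}{2\,(2n-3)!!}$ shellings.

{\bf (ii)} {\rm (Gao--Peng~\cite{GaoPeng})}
For $m,n\ge1$, the graph $K_{m,n}$ has $(mn)!\,(m+n)/\binom{m+n}{m}$ shellings.
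\end{theorem}

By passing to line graphs, Fang, Huang, Pach, Tardos, and Zuo~\cite{FHPTZ} derived both statements from one theorem on vertex orderings. That theorem is the subject of this note. Throughout, $G$ is a finite simple graph, not necessarily connected, on a nonempty vertex set $V$, and $\alpha$ is its independence number. For $I\subseteq V$, the set $N[I]$ consists of the vertices of $I$ and all of their neighbors.

\begin{definition}
An \emph{ordering} of $G$ is a bijection $\pi\colon V\to\{1,\dots,|V|\}$. It is \emph{successive} if each of the sets $\{v:\pi(v)\le k\}$, $1\le k\le|V|$, induces a connected subgraph.
\end{definition}

A connected graph stays connected after a vertex is added exactly when the new vertex has a neighbor in it. So an ordering is successive if and only if every vertex but the first has an earlier neighbor. As in~\cite{FHPTZ}, we write $\sigma(G)$ for the number of successive orderings and $\sigma'(G)=\sigma(G)/|V|!$ for their proportion.

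\begin{definition}
The graph $G$ is \emph{fully regular} with \emph{parameters} $a_0,\dots,a_\alpha$ if $|V\setminus N[I]|=a_{|I|}$ for all independent sets $I$.
\end{definition}

In particular, $a_0=|V|$, and $a_i<a_0$ for $i\ge1$. Empty products are taken to be $1$.

\begin{theorem}\label{main}
{\rm (Fang--Huang--Pach--Tardos--Zuo~\cite[Theorem~1.4]{FHPTZ})}
Every fully regular graph $G$ with parameters $a_0,\dots,a_\alpha$ satisfies
$$\sigma'(G)=\frac{\sigma(G)}{a_0!}=\sum_{i=0}^{\alpha}\prod_{j=1}^i\frac{-a_j}{a_0-a_j}.$$
\end{theorem}

We know of two earlier proofs. One is in~\cite{FHPTZ}. The other is due to Agrawal, Erturk, and Louis~\cite{AEL}, who extend the same method to all connected graphs and then specialize. Both apply inclusion-exclusion to the vertices that are not first but precede all of their neighbors, and both compute the probability that a given independent set $I$ of size $i$ consists of such vertices. For this, they split the event according to the $i!$ orders of $I$, describe each piece by $i+1$ conditions on a nested chain of neighborhoods, and use the mutual independence of these conditions. They then count the independent sets of size $i$ and multiply.
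\smallskip

We keep the inclusion-exclusion step of~\cite{FHPTZ}, as well as the observation made there that excluding the first vertex contributes a factor $a_i/a_0$. The new point is that \emph{this factor alone determines the answer}. Every ordering has exactly one first vertex, so excluding it also has a second description, given by Pascal's rule. Equating the two yields a recurrence for the terms of the sum. The splitting into $i!$ pieces, the chain of neighborhoods, and the count of independent sets all become unnecessary. A related recurrence, indexed by individual independent sets, appears in~\cite[Section~2]{AEL}, where it is deduced from the computation just described.
\smallskip

Section~\ref{sec2} contains the whole proof. Section~\ref{sec3} collects some by-products.

\section{Local minima of a random ordering\\--Proof of Theorem~\ref{main}}\label{sec2}

Given an ordering, call a vertex a \emph{local minimum} if it precedes all of its neighbors.

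\begin{proof}
Choose an ordering uniformly at random. Its first vertex $f$ is a local minimum. Let $X$ be the number of other local minima, and put $\mu_i=\mathbb E\binom Xi$. No two local minima are adjacent, so $X<\alpha$. The ordering is successive if and only if $X=0$. Hence, expanding $(1-1)^X$ gives
\begin{equation}\label{sieve}
\sigma'(G)=\mathbb P(X=0)=\sum_{i=0}^{\alpha}(-1)^i\mu_i.
\end{equation}

Fix $1\le i\le\alpha$. For an independent set $I$ of size $i$, let $L_I$ be the event that all vertices of $I$ are local minima. This event depends only on the relative order of $N[I]$, which is uniform whichever set of positions $N[I]$ occupies. So $L_I$ is independent of the event $f\notin N[I]$, whose probability is $a_i/a_0$. Also, when $L_I$ occurs, no neighbor of a vertex of $I$ can be first. Therefore,
\begin{equation}\label{first}
\mathbb P(L_I\text{ and }f\notin I)=\mathbb P(L_I\text{ and }f\notin N[I])=\frac{a_i}{a_0}\,\mathbb P(L_I).
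\end{equation}

In every ordering, $L_I$ occurs for exactly $\binom{X+1}i$ sets $I$, and $\binom Xi$ of these avoid $f$. Summing~\eqref{first} over $I$ and applying Pascal's rule, we get
$$\mu_i=\frac{a_i}{a_0}\,\mathbb E\binom{X+1}i=\frac{a_i}{a_0}\,(\mu_i+\mu_{i-1}),$$
that is,
\begin{equation}\label{rec}
\mu_i=\frac{a_i}{a_0-a_i}\,\mu_{i-1}.
\end{equation}
Since $\mu_0=1$, we have $\mu_i=\prod_{j=1}^i\frac{a_j}{a_0-a_j}$, and~\eqref{sieve} is the required formula.
\end{proof}

\section{Comments and open problems}\label{sec3}

\noindent{\bf A.} Expanding $(1+(z-1))^X$ in place of $(1-1)^X$ gives the entire distribution of $X$:
$$\mathbb E\,z^X=\sum_{i=0}^{\alpha}(z-1)^i\prod_{j=1}^i\frac{a_j}{a_0-a_j}.$$
This also follows from~\cite[Sections~4.3 and~5.2]{AEL}, where the inclusion-exclusion terms are interpreted as binomial moments. The number of local minima is a much older object of study; see, e.g., Baldi, Rinott, and Stein~\cite{BRS}.
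\smallskip

\noindent{\bf B.} For a given $i$, the proof of~\eqref{rec} uses the regularity hypothesis only for independent sets of size exactly $i$. In fact, it uses only an average. In an arbitrary graph, define
$$a_i=\frac{\sum_I|V\setminus N[I]|\cdot\mathbb P(L_I)}{\sum_I\mathbb P(L_I)}\qquad(0\le i\le\alpha),$$
where $I$ runs over the independent sets of size $i$. Then~\eqref{first} holds with $|V\setminus N[I]|$ in place of $a_i$, and its sum over $I$ takes the same form as before. With these parameters, the formula of Theorem~\ref{main} is therefore valid for every graph, although the parameters need not be easy to compute.
\smallskip

\noindent{\bf C.} Three families of $3$-uniform hypergraphs are considered in~\cite{FHPTZ}. Their line graphs have parameters
$$a_j=(m-j)(n-j)(p-j),\qquad a_j=\binom{n-3j}3,\qquad a_j=(m-j)\binom{n-2j}2.$$
A product formula for $\sigma'$ was proved there for the first family and conjectured for the other two. Ho~\cite{Ho} settled both conjectures using Sheppard's transformation and Gosper's algorithm. The moments of $X+1$ lead to a product in all three cases at once.

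Put $b_j=(a_0-a_j)/j$. The indicator of $X=0$ also equals $(X+1)(1-1)^X$. For $0\le i<\alpha$, equation~\eqref{rec} gives
$$\mathbb E\left[(X+1)\binom Xi\right]=(i+1)\,\mathbb E\binom{X+1}{i+1}=(i+1)(\mu_{i+1}+\mu_i)=\frac{a_0}{b_{i+1}}\,\mu_i.$$
Taking the alternating sum, we obtain a companion to Theorem~\ref{main}:
\begin{equation}\label{second}
\sigma'(G)=\frac{a_0}{b_1}\sum_{i=0}^{\alpha-1}\prod_{j=1}^i\frac{-a_j}{j\,b_{j+1}}.
\end{equation}

In each of the three families, $a_j=c(\alpha-j)(r-j)(s-j)$ with constants $c\ne0$, $r$, and $s$. Regard $b_j$ as a quadratic polynomial in $j$ and, following~\cite{Ho}, factor it over $\mathbb C$ as $b_j=c(j-u)(j-v)$. Then $u+v=\alpha+r+s$. With the notation $(x)_i=x(x+1)\cdots(x+i-1)$, the Pfaff--Saalsch\"utz identity~\cite[Theorem~2.2.6]{AAR} can be written as
$$\sum_{i=0}^k\frac{(-k)_i(A)_i(B)_i}{i!\,(C)_i(D)_i}=\frac{(C-A)_k(D-A)_k}{(C)_k(D)_k},$$
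for an integer $k\ge0$ and complex numbers with $C+D=A+B-k+1$ and $(C)_k(D)_k\ne0$. The sum in~\eqref{second} is the case
$$(k,A,B,C,D)=(\alpha-1,\,1-r,\,1-s,\,2-u,\,2-v),$$
in which $(C)_k(D)_k=c^{-k}b_2\cdots b_\alpha\ne0$. Using $b_\alpha=a_0/\alpha$, we conclude that
$$\sigma'(G)=\alpha\prod_{j=1}^{\alpha-1}\frac{b_{r+j}}{b_j}.$$
\smallskip

\noindent{\bf D.} The factor $a_j/(a_0-a_j)$ in~\eqref{rec} has a plain meaning: it is the odds that the first vertex falls outside $N[I]$, for a given independent set $I$ of size $j$. We do not know a comparable interpretation of the factors $b_{r+j}/b_j$. Is there one that proves the last formula without passing through an alternating sum?

\end{document}
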